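\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\mz}{\mathbb Z}
\newcommand{\dg}{^\circ}

\title{Toroidal maps: straight-line and convex representations\\ in quadratic area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every toroidal graph with $n$ vertices has a straight-line flat torus representation in a grid of size $n\times 3n$, and that every essentially 3-connected toroidal map has a convex one in a grid of size $8n\times 24n$. The best previous bound for both problems was $\mathcal O(n)\times\mathcal O(n^{3/2})$. The new bounds are optimal up to a constant factor, since some toroidal triangulations need area more than $n^2/3$. We cut the torus into a planar piece and use weighted Schnyder woods to draw this piece so that its translates can be joined by straight edges.
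\end{abstract}

\section{Introduction}

A graph $G$ embedded on the torus lifts to an infinite plane graph $G^\infty$, its \emph{universal cover}, on which a group $\Lambda\cong\mz^2$ acts by translations. We use the terminology of Gon\c{c}alves and L\'ev\^eque~\cite{GL14}. The graph $G$ is a \emph{toroidal graph} if $G^\infty$ is simple, so $G$ itself may have loops and multiple edges. It is a \emph{toroidal map} if moreover its faces are disks, and a \emph{toroidal triangulation} if they are triangles. It is \emph{essentially $k$-connected} if $G^\infty$ is $k$-connected. The number of vertices of $G$ is denoted by $n$.

A \emph{straight-line representation of size $w\times h$} of $G$ is a crossing-free straight-line drawing of $G^\infty$, with the given embedding and with vertices in $\mz^2$, on which $\Lambda$ acts as the lattice $w\mz\times h\mz$. Its \emph{area} is $wh$. It is \emph{convex} if every face is a convex polygon, flat angles being allowed.

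In the plane, a grid of size $\mathcal O(n)\times\mathcal O(n)$ suffices for straight-line drawings~\cite{FPP90,Sch90} and for convex drawings of 3-connected graphs~\cite{Kan96,Fel01}. On the torus, Mohar~\cite{Moh96} proved that straight-line representations exist. The first polynomial bound was obtained in~\cite{GL14} from toroidal Schnyder woods, with size $\mathcal O(n^2)\times\mathcal O(n^2)$ for simple graphs. Castelli Aleardi, Devillers and Fusy~\cite{CDF18} then showed that an essentially 3-connected toroidal map of face-width $c$ has a convex representation with $w\le 2n$ and $h\le 1+2n(c+1)$, computable in linear time. The face-width can be of order $\sqrt n$, so this gives area $\mathcal O(n^{5/2})$. To our knowledge this has remained the best bound, even for simple triangulations. We remove the dependence on the face-width.

\begin{theorem}\label{th:main}
Every toroidal graph has a straight-line representation of size $n\times 3n$.
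\end{theorem}

The same holds for convex representations, with larger constants.

\begin{theorem}\label{th:convex}
Every essentially 3-connected toroidal map has a convex representation of size $8n\times 24n$.
\end{theorem}

Stretching the representation of Theorem~\ref{th:main} gives one of size $3n\times 3n$. The next result shows that this side length is within a factor $3$ of the optimum, and that the optimal area is $\Theta(n^2)$ for both problems.

\begin{theorem}\label{th:lower}
For every $n$, some toroidal triangulation has no straight-line representation of size $N\times N$ with $N<n$. For every $n\equiv1\pmod 3$, some toroidal triangulation has no straight-line representation of area at most $n^2/3$.
\end{theorem}

We use Schnyder woods only in the plane. Our basic tool is Felsner's face counting~\cite{Fel01}, with weights on the faces as in~\cite{FZ08}. The idea of counting only some of the faces, so that the size depends on the number of vertices, is due to Zhang and He~\cite{ZH05} and to Bonichon, Felsner and Mosbah~\cite{BFM07}. From~\cite{CDF18} we take two ideas: cutting the torus along the dual graph and reinserting the cut edges last, and lengthening a boundary edge to make room for what is attached to it. There, the torus is cut into a cylinder, whose height causes the factor $c$. Here it is cut into a disk, and the cut edges leave this disk in six controlled directions.

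In Section~\ref{sec:patches}, we define the planar pieces, called patches. We draw patches with three terminals in Section~\ref{sec:three} and general patches in Section~\ref{sec:six}. In Section~\ref{sec:cover}, we assemble copies of a patch in the universal cover. Theorems~\ref{th:main}, \ref{th:convex} and~\ref{th:lower} are proved in Sections~\ref{sec:tri}, \ref{sec:convex} and~\ref{sec:lower} respectively.

\section{Planar patches}\label{sec:patches}

We identify the plane with $\mathbb C$ and draw on the triangular grid $\mz[\zeta]$, where $\zeta=e^{i\pi/3}$. The \emph{direction} of a nonzero vector is its argument. Inner faces are always traversed counterclockwise. A closed polygonal line is a \emph{positive polygon} if its edges are nonzero and their directions are nondecreasing, make exactly one full turn, and take at least three values. Since the edges sum to zero, no single turn reaches $180\dg$. So a positive polygon is the counterclockwise boundary of a convex region with nonempty interior.

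The \emph{neighbors} of a set of vertices are the vertices outside the set that are adjacent to it.

\begin{definition}[Patch]
A \emph{patch} is a simple plane graph $P$ satisfying the following.
\begin{itemize}
\item[(P1)] The outer face is bounded by an induced cycle. Its vertices are the \emph{terminals} $b_t$, in counterclockwise order, where $t$ ranges over a subset of $\mz_6$ containing $0,2,4$.
\item[(P2)] The other vertices, called \emph{inner}, induce a connected graph $P\dg$ which is adjacent to every terminal.
\item[(P3)] Every nonempty set of inner vertices has at least three neighbors.
\end{itemize}
The patch is \emph{strong} if, for every inner vertex $v$, each component of $P\dg-v$ is adjacent to at least two of the \emph{even} terminals $b_0,b_2,b_4$.
\end{definition}

A patch is 3-connected. Indeed, after deleting two vertices, each inner vertex still reaches a terminal by (P3), and the remaining terminals are connected through the outer cycle or through $P\dg$. By (P2), an inner face contains no terminal, one terminal, or two consecutive terminals. In the last two cases its inner vertices form a path, the \emph{chain} of the face. The chain of a face containing two even terminals is a \emph{flank}.

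A \emph{drawing} of a patch gives positions to the inner vertices only. Each terminal $b$ comes with a \emph{window}, an open interval of directions $(\alpha(b),\beta(b))$. One should think of the edges going to $b$ as half-lines whose directions in this window will be chosen later.

\begin{definition}[Respecting the windows]
A drawing of a patch \emph{respects the windows} if the following hold.
\begin{itemize}
\item[(W1)] Every face without terminals is a positive polygon.
\item[(W2)] Let an inner face have first terminal $b$ and last terminal $b'$, possibly equal. Then the edges of its chain are nonzero, and their directions are nondecreasing and lie in $[\beta(b')-180\dg,\alpha(b)]$.
\end{itemize}
\end{definition}

\section{Patches with three terminals}\label{sec:three}

In this section the terminals are called $a_0,a_1,a_2$, in counterclockwise order, and indices are taken modulo $3$. We need the following known properties of Schnyder angle labelings. The last one expresses that the dual of a Schnyder wood is a Schnyder wood.

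\begin{lemma}[Felsner~\cite{Fel01,Fel04}]\label{lem:schnyder}
The inner angles of a 3-connected plane graph with outer triangle $a_0a_1a_2$ can be labeled by $0,1,2$ so that the following hold.
\begin{itemize}
\item[(S1)] The labels around an inner face $F$ form nonempty intervals of $0$'s, $1$'s and $2$'s, in counterclockwise order. We call \emph{$i$-exit} of $F$ the edge along which the label passes from $i+1$ to $i+2$.
\item[(S2)] All inner angles at $a_i$ have label $i$.
\item[(S3)] The four labels around an inner edge are, in clockwise order, $i-1,i,i,i+1$ for some $i$.
\item[(S4)] Starting from any inner face and repeatedly crossing the $i$-exit, one reaches the outer face through the edge $a_{i+1}a_{i+2}$. We call this walk an \emph{$i$-route}.
\end{itemize}
\end{lemma}

By (S3), there are two kinds of inner edges. An edge of the first kind is the $i$-exit of one face and the $j$-exit of the other, with $i\ne j$. An edge of the second kind is the $i$-exit of one face, and both its angles in the other face have label $i$. By (S2), the inner edges at terminals are of the first kind.

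A \emph{frame} is a counterclockwise triangle $T=A_0A_1A_2$ with vertices in $\mz[\zeta]$. Let $u_i=A_{i+2}-A_{i+1}$, so that $u_0+u_1+u_2=0$. The frame gives to $a_i$ the window going from the direction of $A_i-A_{i+1}$ to that of $A_i-A_{i+2}$. It consists of the directions from the interior of $T$ to $A_i$.

\begin{lemma}\label{lem:three}
Let $P$ be a patch with three terminals and $s$ inner vertices, and let $T$ be a frame. Give each flank edge $e$ an integer \emph{demand} $r(e)\ge0$. Let $m\ge s-1+\sum_e r(e)$ be an integer, with $m=0$ if $s=1$. Then $P$ has a drawing in $mT\cap\mz[\zeta]$ that respects the windows of $T$. In this drawing the flank between $a_{i+1}$ and $a_{i+2}$ lies on the side of $mT$ parallel to $u_i$, and each of its edges $e$ has length at least $(1+r(e))|u_i|$.
\end{lemma}

\begin{proof}
Take a labeling as in Lemma~\ref{lem:schnyder}, and consider weights $w(F)\ge0$ of total $m$ on the inner faces. Let $\varphi_i(F)$ be the total weight of the faces whose $i$-route visits $F$, including $F$. To an edge with $F$ on its left and $F'$ on its right, assign the vector
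\begin{equation}\label{eq:vector}
\varphi_i(F)\,u_i-\varphi_j(F')\,u_j .
\end{equation}
Here the first term is present when the edge is the $i$-exit of $F$, and the second when $F'$ is an inner face and the edge is its $j$-exit. Around $F$ these vectors sum to $w(F)(u_0+u_1+u_2)=0$. So they define positions for all the vertices, with $a_i$ at $mA_i$.

By (S1), a face $F$ consists of its $0$-exit, edges labeled $2$, its $1$-exit, edges labeled $0$, its $2$-exit, and edges labeled $1$, in this order. By~\eqref{eq:vector}, an edge labeled $i$ is a nonnegative multiple of $-u_i$, and the $i$-exit lies in the closed sector from $-u_{i+1}$ to $-u_{i+2}$. Thus the directions of the nonzero edges are nondecreasing and make at most one turn.

If all weights are positive, each exit lies in the interior of its sector, so all inner faces are positive polygons. Their boundaries add up to the boundary of $mT$, so by considering winding numbers they all lie in $mT$. By continuity, all vertices lie in $mT$ for any nonnegative weights.

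Let $C_i$ be the inner face containing $a_{i+1}$ and $a_{i+2}$. Its exits are its three edges incident to terminals, and the edges of its flank are labeled $i$. Every inner edge of $C_i$ is the $i$-exit of the other incident face, so only $i$-routes enter $C_i$. We shall take $w(C_i)=0$. Then all edges of $C_i$ are multiples of $u_i$, and the flank lies on the required side.

It remains to choose the other weights. Give each edge of $P\dg$ an \emph{owner}, as follows. An edge of the second kind is owned by the face of which it is an exit. Suppose that an edge is the $i$-exit of $F$ and the $(i+1)$-exit of $F'$. Under the \emph{first rule} it is owned by $F'$, and under the \emph{second rule} by $F$. Let $o(F)$ be the number of edges owned by $F$. A face with one terminal has exactly one exit in $P\dg$, and we give it weight $o(F)\in\{0,1\}$. A face without terminals gets weight $1$ if $o(F)\ge2$, and weight $0$ otherwise.

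Let $N_k$ be the number of faces without terminals with $o(F)=k$. There are $|E(P\dg)|-s+1$ faces without terminals, and $\sum_F o(F)=|E(P\dg)|$. So the total weight is $s-1+N_0-N_3$. A face without terminals that owns no edge under one rule owns three under the other. Hence $N_0\le N_3$ for one of the two rules, and by symmetry we assume that this is the first. The total weight is then at most $s-1$.

We claim that $\varphi_i(F)\ge1$ whenever $F$ owns its $i$-exit. This is clear if $w(F)=1$. Otherwise $F$ has no terminal and $o(F)=1$. Its $(i-1)$-exit is then owned by the adjacent face $F'$, and by the first rule it is the $i$-exit of $F'$. So $\varphi_i(F)\ge\varphi_i(F')$, and the claim follows by induction along the $i$-routes, which are acyclic by (S4).

Consequently every edge of $P\dg$ is nonzero. Moreover, if the $i$-exit of $F$ is in $P\dg$, it does not have the direction of $-u_{i+2}$. Indeed, either $F$ owns it and $\varphi_i(F)\geq 1$, or it is the $(i+1)$-exit of the other face. So the three exits of a face without terminals have distinct directions, which gives (W1). The chain of a face whose only terminal is $a_i$ consists of edges labeled $i+1$, the $i$-exit, and edges labeled $i+2$. This gives (W2) for such a face, and (W2) for $C_i$ holds since its chain has the direction of $-u_i$.

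These conclusions remain true when we increase the weights of faces other than the $C_i$. For each flank edge $e$, add $r(e)$ to the weight of its owner. Finally put any surplus on the owner of some edge, so that the total is $m$.
\end{proof}

\section{Patches with up to six terminals}\label{sec:six}

From now on, $T$ denotes the frame with vertices $0,-1,-\zeta$. The \emph{$t$-coordinates} of $z=x\zeta^t+y\zeta^{t+1}$ are $x$ and $y$. Diameters are measured in the norm $\max(|x|,|y|,|x+y|)$, which does not depend on $t$.

For an angle $\theta$, let $J_t=(t\cdot60\dg+\theta,\ (t+1)\cdot60\dg-\theta)$. The window $(\alpha_t,\beta_t)$ of $b_t$ is $J_t$ if $t$ is odd, and $(t\cdot60\dg,(t+1)\cdot60\dg)$ if $t$ is even. Thus the even windows are those of the frame $T$. We use two values of $\theta$.
\begin{itemize}
\item The windows are \emph{wide} if $\theta=0$. A vector then has its direction in $J_t$ if its $t$-coordinates are positive.
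\item The windows are \emph{narrow} if $\theta=\arg(3+\zeta)$. A vector then has its direction in $J_t$ if its $t$-coordinates are positive and their ratio is in $(1/3,3)$.
\end{itemize}

\begin{lemma}\label{lem:six}
Let $P$ be a patch with $s$ inner vertices and with demands $r(e)$ on its flank edges, and let $N=s-1+\sum_e r(e)$. There are a drawing of $P$ in $\mz[\zeta]$ respecting the narrow windows and a set $Z$ of inner vertices such that:
\begin{itemize}
\item[(i)] every flank edge $e$ has length at least $1+r(e)$;
\item[(ii)] $Z$ contains the flanks and the inner neighbors of the even terminals;
\item[(iii)] each $t$-coordinate of an inner neighbor of $b_t$ lies between the minimum and the maximum of this coordinate on $Z$;
\item[(iv)] $Z$ has diameter at most $4N$.
\end{itemize}
If $P$ is strong, the same holds with the wide windows and with $Z$ contained in a translate of $NT$.
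\end{lemma}

\begin{proof}
We use induction on the number of odd terminals. If there is none, apply Lemma~\ref{lem:three} with $m=N$ and let $Z$ be the set of all inner vertices. Otherwise we may assume by symmetry that $b_1$ is present. Let $\gamma=60\dg+\theta$, so that the window of $b_1$ is $(\gamma,180\dg-\gamma)$.

\medskip\noindent\emph{$\bullet$ Step 1: Removing $b_1$.}
Let $H$ be obtained from $P$ by deleting $b_1$ and adding the outer edge $b_0b_2$. A nonempty connected set of inner vertices is \emph{loose} if it has at most two neighbors in $H$. If two loose sets have a connected union, this union is loose: either one contains the other, or each contains a neighbor of the other. So the maximal loose sets, which we call \emph{pockets}, are pairwise disjoint and nonadjacent. By (P3), a pocket is adjacent to $b_1$ in $P$ and has exactly two neighbors in $H$. By (P2), these are not both terminals.

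Let $P'$ be obtained from $H$ by replacing each pocket by an edge between its two neighbors, keeping one copy of multiple edges. Then $P'$ is a patch. Indeed, (P1) and (P2) are clear, and a connected set violating (P3) would form a loose set together with the pockets adjacent to it.

Let $b_0,b_2,w_0,\dots,w_\ell$ be the inner face $\Phi$ of $P'$ containing $b_0b_2$. As $P'$ is 3-connected, the pockets with given neighbors $x,y$, and the edge $xy$ if it is in $H$, lie side by side between two distinct faces of $H$. Each pocket is adjacent to $b_1$, hence incident to the inner face of $H$ containing $b_0b_2$. So there is at most one pocket $X$ with neighbors $x,y$, and the corresponding edge of $P'$ lies on $\Phi$. The graph $H[X\cup\{x,y\}]$ is bounded by two paths between $x$ and $y$, which may overlap. They are the \emph{upper path}, on the side of $\Phi$, and the \emph{lower path}. We omit the terminal from these paths if there is one.

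We call $X$ a \emph{side pocket} if $x$ and $y$ are inner vertices. Otherwise it is an \emph{end pocket}, and it corresponds to $b_2w_0$ or to $w_\ell b_0$. An end pocket is a component of $P\dg-w_0$ or $P\dg-w_\ell$ adjacent to only one even terminal. So if $P$ is strong there is no end pocket, and then $P'$ is strong too.

The flank of $\Phi$ shares no edge with another flank of $P'$, because $P'$ is 3-connected and the two faces share a terminal. Give the demand $|X|$ to the edge corresponding to a side pocket $X$, and the demand $0$ to the other edges of this flank. On the other flanks keep the demands of $P$. Draw $P'$ by induction, and let $N'$ and $Z'$ be the corresponding number and set. By (W2), all the edges $w_{j-1}w_j$ have direction $0\dg$.

\medskip\noindent\emph{$\bullet$ Step 2: Drawing the pockets.}
Let $X$ be a side pocket with neighbors $u=w_{j-1}$ and $v=w_j$. The edge $uv$ has integer length $L\ge|X|+1$. Add to $H[X\cup\{u,v\}]$ an outer triangle $a,a',b_1$. Join $a$ to $u$, join $a'$ to $v$, and join $b_1$ to $u$, to $v$ and to its neighbors in $X$. The result $P_X$ is a patch. For (P3), a subset of $X$ has the same neighbors as in $P$. Any other set of inner vertices is adjacent to $b_1$ and to $a$ or $a'$, and it has an inner neighbor unless it is adjacent to all three terminals.

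Draw $P_X$ by Lemma~\ref{lem:three} with the frame $(0,1,\zeta)$ and $m=L$. Each of $u,v$ lies on two flanks, so they are at the corners $0$ and $L$. Translate the drawing onto the edge $uv$. The lower path subdivides this edge.

Let $X$ be an end pocket with neighbors $u=w_\ell$ and $b_0$. Add to $H[X\cup\{u,b_0\}]$ two vertices forming an outer triangle $a,b_0,b_1$. Join $a$ to $u$, and join $b_1$ to $u$ and to its neighbors in $X$. As above, the result $P_X$ is a patch. Its flank between $a$ and $b_0$ is the lower path, on which we keep the demands that its edges may have in $P$. Let $N_X$ be $|X|$ plus the sum of these demands.

Draw $P_X$ by Lemma~\ref{lem:three} with the frame $(0,\,3\zeta,\,3\zeta+\zeta^2)$ and $m=N_X$. The vertex $u$ is at the corner $0$, and we translate the drawing to the position of $u$. This frame has diameter $4$. It gives to $b_0$ the window $(-60\dg,60\dg)$ and to $b_1$ the window $(\gamma,120\dg)$, and these contain the windows of $b_0$ and $b_1$ in $P$. An end pocket at $b_2w_0$ is drawn as the mirror image of this construction in a vertical line.

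\medskip\noindent\emph{$\bullet$ Step 3: The faces.}
The faces lying between the two paths of a pocket satisfy (W1) or (W2) by Lemma~\ref{lem:three}. A face of $P'$ other than $\Phi$ can change in two ways. An edge may be subdivided, which is harmless. Or the lower path of an end pocket may be added to its chain. For the pocket at $w_\ell b_0$, this path comes at the beginning of the chain of a face whose last terminal is $b_0$. Its direction is $-120\dg=\beta_0-180\dg$, so (W2) is preserved. The other end pocket is symmetric.

It remains to consider the faces containing $b_1$. For them, (W2) requires nondecreasing directions in $[0\dg,\gamma]$ for the face containing $b_2$, in $[-\gamma,0\dg]$ for the face containing $b_0$, and in $[-\gamma,\gamma]$ for the others.

Traverse the upper path of a pocket $X$ in the direction of $\Phi$. The neighbors of $b_1$ in $X$ cut it into an initial piece, some middle pieces and a final piece. These are chains of $P_X$, so their directions are nondecreasing. We claim that the directions lie in
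\[
[0\dg,\gamma]\ \text{(initial piece)},\qquad[-\gamma,\gamma]\ \text{(middle pieces)},\qquad[-\gamma,0\dg]\ \text{(final piece)}.
\]
For a side pocket, all directions lie in $[-60\dg,60\dg]$. As $u$ and $v$ are corners of the triangle containing the drawing, the first direction is at least $0\dg$ and the last is at most $0\dg$. For the end pocket at $w_\ell b_0$, all directions lie in $[-60\dg,\gamma]$. The first is at least $60\dg$ since $u$ is a corner, and the final piece is a flank of direction $-60\dg$. The other end pocket is symmetric, so the claim holds.

Now the chain of a face containing $b_1$ is either a middle piece, or it consists of at most one final piece, then edges of direction $0\dg$, then at most one initial piece. It includes no final piece if the face contains $b_2$, and no initial piece if the face contains $b_0$. This proves (W2).

\medskip\noindent\emph{$\bullet$ Step 4: The set $Z$.}
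Let $Z$ be the union of $Z'$ and the end pockets. Each flank of $P$ is a flank of $P'$, possibly extended by the lower path of an end pocket, so (i) and (ii) hold. A vertex of a side pocket lies in a triangle $u,\,u+L,\,u+L\zeta$. Relative to $u$, these corners have $1$-coordinates $(0,0)$, $(L,-L)$ and $(L,0)$, and the first two are in $Z$. This gives (iii) for $t=1$, and (iii) for the other terminals follows from the induction and (ii).

Finally $N=N'+\sum N_X$, where the sum is over the end pockets, and each end pocket increases the diameter by at most $4N_X$. This gives (iv). If $P$ is strong, then $Z=Z'$ and $N=N'$.
\end{proof}

\section{Patches in the universal cover}\label{sec:cover}

Let $G$ be an essentially 3-connected toroidal map. We identify a set of vertices of $G^\infty$ with the subgraph it induces. A \emph{cluster} is a connected set $B\subset V(G^\infty)$ with at most one vertex in each $\Lambda$-orbit. It is a \emph{domain} if it meets every orbit. A \emph{ray} of $B$ is an edge from $B$ to a translate $B+d$ with $d\ne0$.

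Consider the subgraph of $G$ induced by the image of $B$, and contract $B$ to a point. The rays become noncontractible loops at a single vertex. We use the standard description of such systems of loops. They fall into at most three homotopy classes, up to orientation, and consecutive homotopic loops bound digons. If there is at least one loop, the remaining faces are one annulus, one quadrangle or two triangles, according to whether there are one, two or three classes.

A domain $S$ is \emph{hexagonal} if there are three classes. Its rays then form six consecutive bundles, leading to $S+d_0,\dots,S+d_5$ in counterclockwise order. Here $d_{t+1}=d_t+d_{t+2}$, and $(d_0,d_1)$ is a basis of $\Lambda$. A ray leading to $S+d_t$ has \emph{type} $t$. Seen from its other end, it has type $t+3$. We are free to choose which bundle has type $0$.

A face of $G^\infty$ meets one, two or three translates of $S$. In the second case it contains two rays, of types $t$ and $t+3$ when traversed counterclockwise. In the third case it contains three rays, of types $t$, $t+2$ and $t+4$, and we call it a \emph{junction}. There are two orbits of junctions.

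Let $P(S)$ be obtained from $S$ by adding an outer cycle $b_0,\dots,b_5$ and joining $b_t$ to the vertices having a ray of type $t$. It satisfies (P1) and (P2). A \emph{lobe} is a component of $S-v$, for some $v\in S$, all of whose rays have the same type. As $G^\infty$ is 3-connected, a connected set violating (P3) has one inner neighbor and one terminal neighbor. So $P(S)$ is a patch if $S$ has no lobe.

We say that $S$ is \emph{strong} if, for every $v\in S$, each component of $S-v$ has rays of at least two even types. Then $P(S)$ is a strong patch.

Let $\delta_t=\zeta^t+\zeta^{t+1}$. Given an integer $M$, we extend a drawing $p$ of $S$ to $G^\infty$ by $p(v+d_t)=p(v)+M\delta_t$. This is consistent because $\delta_{t+1}=\delta_t+\delta_{t+2}$.

\begin{lemma}\label{lem:faces}
Let $S$ be a hexagonal domain without lobes. Draw $P(S)$ by Lemma~\ref{lem:six} with zero demands, using the wide windows if $S$ is strong. If $M\ge8|S|$, or if $S$ is strong and $M\ge|S|$, then every face of $G^\infty$ is a positive polygon.
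\end{lemma}

\begin{proof}
A ray of type $t$ goes from $u$ to $v+d_t$, where $u$ is adjacent to $b_t$ and $v$ is adjacent to $b_{t+3}$. Its vector is $M\delta_t+p(v)-p(u)$. The $(t+3)$-coordinates are the negatives of the $t$-coordinates. So by (iii), both $t$-coordinates of this vector lie in $[M-D,M+D]$, where $D$ is the diameter of $Z$. If $S$ is strong, then $D\le|S|-1<M$. Otherwise $D\le4(|S|-1)<M/2$. In both cases the direction of the ray is in $J_t$.

A face contained in one translate of $S$ is positive by (W1). Any other face alternates between rays and chains, possibly of length zero. Suppose that it enters a translate along the reverse of a ray of type $t'$, and leaves it along a ray of type $t$, where $t'\in\{t,t+1\}$. The entering direction is in $J_{t'}-180\dg$, so it is less than $\beta_{t'}-180\dg$. The leaving direction is in $J_t$, so it is greater than $\alpha_t$. By (W2), the directions of the chain are nondecreasing and lie strictly between these two.

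The successive types are $t,t+3$ or $t,t+2,t+4$, so the directions make exactly one turn. They take at least three values, because in a face with only two rays some chain has an edge, $G^\infty$ being simple.
\end{proof}

The next lemma uses the angle count of~\cite[Section~12]{GL14}.

\begin{lemma}\label{lem:global}
Let $p:V(G^\infty)\to\mz[\zeta]$ satisfy $p(v+d_t)=p(v)+M\delta_t$ for all $v$ and $t$. If every face is a positive polygon, then $G$ has a convex representation of size $M\times3M$.
\end{lemma}

\begin{proof}
Extend $p$ periodically by homeomorphisms from the faces onto their polygons. This induces a map between two tori, which is a local homeomorphism except possibly at the vertices. The angles around each vertex add up to a positive multiple of $360\dg$. By Euler's formula, the sum of all the angles of $G$ is $\sum_F(|F|-2)\,180\dg=n\cdot360\dg$. So each vertex has total angle $360\dg$, and the map is a covering. It induces an isomorphism of fundamental groups, so it is a homeomorphism.

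Since $\delta_1=2\delta_0-3$, the periods are generated by $M\delta_0$ and $3M$. In the basis $(\delta_0,-1)$ of $\mz[\zeta]$, they form the lattice $M\mz\times3M\mz$.
\end{proof}

\section{Straight-line representation of toroidal graphs}\label{sec:tri}

A toroidal triangulation is essentially 3-connected. If moreover every triangle of $G^\infty$ bounds a face, it is essentially 4-connected, and every finite nonempty set of vertices of $G^\infty$ has at least four neighbors.

\begin{lemma}\label{lem:strong}
A toroidal triangulation $G$ in which every triangle of $G^\infty$ bounds a face has a strong hexagonal domain.
\end{lemma}

\begin{proof}
We first note that, for a hexagonal domain $S$, the rays of a component $Y$ of $S-v$ are consecutive around $S$, since $Y$ and $S\setminus Y$ are both connected. So their types form an interval of $\mz_6$. In particular, if $Y$ has rays of two opposite types, then it has rays of two even types.

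We use induction on $n$. For $n=1$, a single vertex is a strong hexagonal domain. For $n\ge2$, let $B$ be a maximal cluster among those with at least two vertices and no cut vertex. If $xy$ is an edge of $B$ and $xyz$ is a face, then $z\in B+\Lambda$, as otherwise we could add $z$ to $B$. So a face of the graph $B+\Lambda$ that is incident to an edge of a translate of $B$ is a face of $G^\infty$. Therefore any vertex outside $B+\Lambda$ lies in a face bounded by rays only. Such a face is not a digon or a triangle, by the hypothesis on $G$. This leaves three cases.

\medskip\noindent\emph{$\bullet$ Case 1: $B$ is a domain.}
All faces are triangles, so $B$ is hexagonal. Suppose that it is not strong. Then for some $v$ and some even $t$, the types of $B-v$ lie in $\{t-1,t,t+1\}$. All rays of types $t+2,t+3,t+4$ start at $v$. So the neighbors of $B-v$ in $G^\infty$ are among $v$, $v+d_{t-1}$, $v+d_t$ and $v+d_{t+1}$. All four must occur, so $B-v$ has rays of types $t-1$ and $t+1$.

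As junctions are triangles, the last ray of one type starts at the same vertex as the first ray of the next type. Hence $v$ has rays of types $t+1$ and $t+3$. Thus for every $v'\in B$, the connected set $B-v'$ has rays of two odd types. After shifting the types by one, $B$ is strong.

\medskip\noindent\emph{$\bullet$ Case 2: The remaining vertices lie in a quadrangle bounded by rays.}
Let $q,r,q',r'$ be its corners in counterclockwise order, and let $X$ be the set of vertices inside it. The corners are not all copies of one vertex of $G$, since otherwise the quadrangle would cover the torus and $B$ would be a single vertex. So we can choose $q$ such that at most one other corner is a copy of $q$, and we may assume that $q\in B$.

Every component of $X$ is adjacent to all four corners. So $S=B\cup X$ is a hexagonal domain, and we number the types so that $r\in B+d_2$, $q'\in B+d_3$ and $r'\in B+d_4$. The vertex $q$ has rays of types $2$ and $4$. The copies in $B$ of $r$, $q'$ and $r'$ have rays of types $4$, $0$ and $2$ respectively.

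Let $Y$ be a component of $S-v$. If $q\in Y$, we are done. If $Y\subseteq X$, then its neighbors are among $v,r,q',r'$, so it has rays of types $2$ and $4$. Otherwise $v=q$ and $Y\supseteq B-q$. By the choice of $q$, the set $Y$ then has rays of at least two of the types $4,0,2$.

\medskip\noindent\emph{$\bullet$ Case 3: The remaining vertices lie in an annulus bounded by rays.}
The annulus is bounded by two homotopic loops of $G$. They are distinct since $|B|\ge2$, so they are at distinct vertices $z,z'$ of $B$. Let $G_0$ be obtained from the closed annulus by identifying these two loops. Equivalently, contract $B$ to a vertex $z_0$ and merge the homotopic loops that result.

The lifts of the identified loop are induced paths of $G_0^\infty$ that cut it into strips of $G^\infty$. A cycle of length at most three lies in one closed strip. So $G_0$ is a smaller toroidal triangulation satisfying the hypothesis, and it has a strong hexagonal domain $S_0$.

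Replacing $z_0$ by $B$ in $S_0$ gives a hexagonal domain $S$ of $G$, with the same vectors $d_t$. Let $Y$ be a component of $S-v$. If $Y$ contains $z$ or $z'$, then the loop at this vertex gives rays of two opposite types. Otherwise $Y$ avoids $B$, because $B-v$ is connected. Then $Y$ is a component of $S_0-v$ or of $S_0-z_0$, with the same types of rays. So $S$ is strong.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $G$ is a triangulation. Indeed, $G$ has some straight-line representation~\cite{Moh96,GL14}, and adding noncrossing segments between its vertices for as long as possible gives a toroidal triangulation with the same vertices.

The interiors of the triangles of $G^\infty$ are nested or disjoint, and each is disjoint from its translates. Delete the vertices inside all the triangles. The resulting triangulation satisfies the hypothesis of Lemma~\ref{lem:strong}, so it has a strong hexagonal domain $S_1$. Put back the deleted vertices, except those inside junctions, and call $G_1$ the triangulation obtained.

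Let $S$ consist of $S_1$ and the vertices inside the faces having at least two corners in $S_1$. This is a hexagonal domain of $G_1$ with the same junctions. A component of $S-v$ that avoids $S_1$ would lie inside one triangle and have at most two neighbors, which is impossible. So each component of $S-v$ contains a component of $S_1-v$, and $S$ is strong. Let $s=|S|$, and draw $G_1$ by Lemma~\ref{lem:faces} with $M=n$.

It remains to fill a junction $x_0x_1x_2$ that contains $k$ vertices of $G$, where $1\le k\le n-s$. We may assume that $x_0\in S$, $x_1\in S+d_t$ and $x_2\in S+d_{t+1}$. Let $T'$ be the frame $(A_0,A_1,A_2)=(0,\delta_t,\delta_{t+1})$. Each $x_i$ has rays of two consecutive types, one of which is even. So $p(x_i)=z_i+nA_i$ with $z_i\in p(Z)$, and the points $z_i$ lie in a translate of $(s-1)T$.

The triangle $T'$ is equilateral with inradius $1/2$, and its sides are perpendicular to those of $T$. Hence it contains the translate of $-T$ with the same center. So the set of points $c$ such that all three points $c-z_i$ are interior to $(s+1)T'$ contains a translate of the interior of $2T'$. It thus contains an open disk of radius $1$, and we can choose such a point $c$ in $\mz[\zeta]$.

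The junction and its interior form a patch with terminals $x_0,x_1,x_2$. Draw it in $c+(k-1)T'$ by Lemma~\ref{lem:three}. For any point $y$ of this triangle, $y-z_i$ is interior to $(s+k)T'\subseteq nT'$. So $p(x_i)-y=nA_i-(y-z_i)$ has its direction in the window of $x_i$.

By (W1) and (W2), the faces of the patch with at most one terminal are therefore positive triangles. A face $y\,x_i\,x_{i+1}$ is positive as well, because the angle from a direction in the window of $x_i$ to one in the window of $x_{i+1}$ lies in $(0\dg,180\dg)$. We fill both orbits of junctions in this way and conclude by Lemma~\ref{lem:global}.
\end{proof}

\section{Convex representation of essentially 3-connected maps}\label{sec:convex}

Two kinds of maps from~\cite{GL14} play a special role. A \emph{basic} map is a noncontractible cycle with, at each vertex, a loop crossing the cycle. The \emph{brick} is the map with two vertices, three edges and one face. The dual of a basic map is basic, and the dual of the brick is the triangulation with one vertex. We also use that the dual $G^*$ of an essentially 3-connected toroidal map $G$ is essentially 3-connected~\cite[Theorem~1 and Section~5]{GL14}.

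\begin{lemma}\label{lem:hexagonal}
An essentially 3-connected toroidal map $G$ that is neither basic nor the brick has a hexagonal domain.
\end{lemma}

\begin{proof}
Suppose that $G^*$ contains a subdivision of the brick, as an embedded subgraph. Its lift cuts the plane into hexagons, and the vertices of $G^\infty$ in one hexagon form a hexagonal domain. So we assume that $G^*$ contains no such subdivision.

In $G^*$, repeatedly delete edges separating distinct faces, then vertices of degree one. We obtain a map $K$ with one face, which by our assumption consists of two cycles $C_1,C_2$ crossing at a single vertex $c$. Its lift is a subdivided square grid. Consider a \emph{bridge} of this grid in the cover of $G^*$. This is either an edge outside the grid joining two of its vertices, or a component of the remaining vertices together with its edges to the grid. It lies in one square.

Suppose that the attachments of the bridge are not all on one side of the square. Then two of them, $x$ and $y$, are not on a common side. Let $Q$ be a path joining them in the bridge. We claim that any such $x$ and $y$ are either opposite corners, or interior vertices of opposite sides that are copies of the same vertex.

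Indeed, let $x$ be interior to the bottom side, a lift of $C_1$. If $y$ is on the top side and is not a copy of $x$, then $C_1\cup Q$ is a subdivided brick. If $y$ is interior to the left side, then $C_2$, $Q$ and the part of the bottom side to the right of $x$ form a subdivided brick. The other cases are symmetric, so the claim holds.

By the claim, a third attachment is only possible if all three are corners. But then a tree joining them in the bridge is a subdivided brick. So the bridge has two attachments, and by 3-connectivity it is a single edge. It is the lift of a loop, and we call it a \emph{crossing edge}.

Mark the copies of $c$ and the ends of the crossing edges. A marked vertex interior to a side has crossing edges in both adjacent squares. So every other bridge has all its attachments on one segment of the grid between consecutive marked vertices. The two ends of such a segment separate its interior, together with these bridges, from the rest of the graph. By 3-connectivity and simplicity, each segment is a single edge and there are no such bridges.

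Thus every vertex of $G^*$ is on $K$ and is marked. Crossing edges with different directions cannot coexist in a square. So $G^*$ is basic or is the triangulation with one vertex, a contradiction.
\end{proof}

\begin{lemma}\label{lem:lobes}
In an essentially 3-connected toroidal map, a hexagonal domain with the minimum number of blocks has no lobe.
\end{lemma}

\begin{proof}
Here a block is a maximal 2-connected subgraph or a cut edge. Let $S$ be such a domain, and suppose that a component $X$ of $S-v$ has rays of type $t$ only. No edge joins $X$ to $X+d_t$, since this would give $X$ a ray of type $t+3$. So the neighbors of $X'=X-d_t$ lie in $(S\setminus X)\cup\{v-d_t\}$.

By 3-connectivity, $S'=(S\setminus X)\cup X'$ is connected, so it is a domain. It is hexagonal, because the rays of types $t+1$ and $t+2$ are unchanged and $v$ has a ray to $X'+d_t$.

Suppose that some block of $S'$ contains no edge of the connected graph $S\setminus X$. Then a vertex $z$ of this block separates, in $S'$, its other vertices from $S\setminus X$. So $\{z,v-d_t\}$ separates $G^\infty$, which is impossible. Hence every block of $S'$ contains a block of $S\setminus X$. As $S\setminus X$ has fewer blocks than $S$, this contradicts the choice of $S$.
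\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:convex}]
For a basic map, place the vertices in order on the horizontal axis and draw the loops vertically. For the brick, place the two vertices on the horizontal axis, draw two edges horizontally, and draw the third between consecutive copies of this axis. In both cases the faces are parallelograms, and any size $w\times h$ with $w\ge n$ can be used.

Any other map has a hexagonal domain without lobes, by Lemmas~\ref{lem:hexagonal} and~\ref{lem:lobes}. Apply Lemmas~\ref{lem:faces} and~\ref{lem:global} with $M=8n$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The second example below is the classical one of nested triangles, used in the plane in~\cite{FPP90}.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Take the basic map with $n$ vertices and add a diagonal in each face. In a representation of size $N\times N$, the loops at the $n$ vertices that cross the cycle are disjoint closed geodesics. They have a common vector $N(a,b)$, with $a$ and $b$ coprime. Each is a level set of the function $bx-ay$ modulo $N$, at an integer level. So $N\ge n$.

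Now let $n=3k+1$. In one face $\Delta$ of the triangulation with one vertex, put $k$ disjoint nested triangles, and triangulate. In a representation of size $w\times h$, two sides of $\Delta$ form a basis of the period lattice.

A nonzero integer linear form varies by at least $1$ on the innermost triangle, and by at least $2$ more on each following one. So it varies by at least $2k+1$ on $\Delta$. The real linear forms that vary by less than $2k+1$ on $\Delta$ form a centrally symmetric open hexagon of area $3(2k+1)^2/(wh)$. This hexagon contains no nonzero integer point, so its area is at most $4$ by Minkowski's theorem. Hence $wh\ge\frac34(2k+1)^2=(2n+1)^2/12>n^2/3$.
\end{proof}

Nesting the triangles in a face of a toroidal embedding of $K_7$ gives, in the same way, simple triangulations that need area $\Omega(n^2)$.

\section{Conclusion}

The optimal area of straight-line and convex representations on the flat torus is $\Theta(n^2)$, as in the plane. We have not determined the optimal constants, and the following questions remain.
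\begin{itemize}
\item The side of the smallest square grid that suffices for all toroidal graphs with $n$ vertices lies between $n$ and $3n$. Is it $n+\mathcal O(1)$?
\item Do essentially 3-connected toroidal maps have convex representations of size $n\times3n$? By Lemmas~\ref{lem:faces} and~\ref{lem:global}, this holds for the maps having a strong hexagonal domain.
\item Our proofs are constructive, but we have not analyzed their running time. Can these representations be computed in linear time, like those of~\cite{CDF18}?
\end{itemize}

\begin{thebibliography}{00}

\bibitem{BFM07} N.~Bonichon, S.~Felsner, M.~Mosbah, Convex drawings of 3-connected plane graphs, \emph{Algorithmica} 47 (2007) 399--420.

\bibitem{CDF18} L.~Castelli Aleardi, O.~Devillers, \'E.~Fusy, Canonical ordering for graphs on the cylinder, with applications to periodic straight-line drawings on the flat cylinder and torus, \emph{Journal of Computational Geometry} 9 (2018); arXiv:1206.1919.

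\bibitem{Fel01} S.~Felsner, Convex drawings of planar graphs and the order dimension of 3-polytopes, \emph{Order} 18 (2001) 19--37.

\bibitem{Fel04} S.~Felsner, Lattice structures from planar graphs, \emph{Electronic Journal of Combinatorics} 11 (2004) R15.

\bibitem{FZ08} S.~Felsner, F.~Zickfeld, Schnyder woods and orthogonal surfaces, \emph{Discrete and Computational Geometry} 40 (2008) 103--126.

\bibitem{FPP90} H.~de Fraysseix, J.~Pach, R.~Pollack, How to draw a planar graph on a grid, \emph{Combinatorica} 10 (1990) 41--51.

\bibitem{GL14} D.~Gon\c{c}alves, B.~L\'ev\^eque, Toroidal maps: Schnyder woods, orthogonal surfaces and straight-line representations, \emph{Discrete and Computational Geometry} 51 (2014) 67--131; arXiv:1202.0911. Section numbers refer to the arXiv version.

\bibitem{Kan96} G.~Kant, Drawing planar graphs using the canonical ordering, \emph{Algorithmica} 16 (1996) 4--32.

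\bibitem{Moh96} B.~Mohar, Straight-line representations of maps on the torus and other flat surfaces, \emph{Discrete Mathematics} 155 (1996) 173--181.

\bibitem{Sch90} W.~Schnyder, Embedding planar graphs on the grid, \emph{Proceedings of the First ACM-SIAM Symposium on Discrete Algorithms} (1990) 138--148.

\bibitem{ZH05} H.~Zhang, X.~He, Canonical ordering trees and their applications in graph drawing, \emph{Discrete and Computational Geometry} 33 (2005) 321--344.

\end{thebibliography}
\end{document}
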